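# Exact Limits to Scaling in Raman Scattering from Gaussian Fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Raman coupling coefficient $C(\omega)$ of the full dipole-induced-dipole mechanism is determined analytically for a class of three-dimensional random fractals with frozen Gaussian conformations. When every bond carries a spring, $C(\omega)$ scales with the exponent $x_0=(\bar d/D)\min(3-D,\,8-3D)$, where $D$ and $\bar d$ are the fractal and fracton dimensions. The standard scaling law thus fails for $D<5/2$. For $D<8/3$ the exponents compatible with given $D$ and $\bar d$ fill exactly the interval $[0,x_0]$. All of them, as well as spectra with no exponent, can be produced by cutting an arbitrarily small fraction of the springs without moving any unit. For $D\ge 8/3$ the exponent is always $x_0$. In this class a Raman experiment therefore fixes $\bar d$ if $D\geq 8/3$, and otherwise only brackets it.

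---

Fractal networks are among the few models of disordered solids whose vibrations obey simple laws. Their density of states is $\rho(\omega)\propto\omega^{\bar d-1}$, and the modes of frequency $\omega$, or fractons, have the characteristic length $\ell=\omega^{-\bar d/D}$ [1]. Raman scattering has long been used to look for these laws in real materials. The Stokes intensity is

$$I(\omega)=[n(\omega)+1]\,\rho(\omega)\,C(\omega)/\omega ,\tag{1}$$

with $n(\omega)$ the Bose factor, so the spectrum can be interpreted only if the coupling coefficient $C(\omega)$ is understood. Does it behave as $\omega^x$? If so, do the macroscopic parameters fix $x$?

Scaling arguments for the fracton strain suggest that they do [2,3]. For the full dipole-induced-dipole (FDID) mechanism in three dimensions, Alexander, Courtens and Vacher [3] obtained

$$x=(\bar d/D)(2\sigma+6-3D),\tag{2}$$

where scaling requires the strain index $\sigma$ to be at least 1. Some simulations of percolation clusters were found to support power laws [4,5]. Benassi *et al.* [6] found instead that the slopes depend on microscopic details, and concluded that no general law exists. They stressed the role of units that are neighbors in space but distant along the network. Larger simulations by Viliani *et al.* [7] gave values of $\sigma$ that vary with the model and the mechanism. One side of this debate rests on scaling hypotheses and the other on slopes fitted over a finite range. To our knowledge, no three-dimensional FDID exponent of a random fractal has been derived with controlled errors.

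In this letter we solve the problem for networks frozen in a random, statistically self-similar Gaussian conformation, in the spirit of ideal polymeric fractals [8]. Lattice percolation clusters do not belong to this class, but it contains fractals with their values of $D$ and $\bar d$.

We find that the conclusion of Ref. 6 becomes a theorem for $D<8/3$, and we obtain the exact set of exponents that can occur. For $D\ge8/3$ a definite law does hold, namely Eq. (2) with $\sigma=1$. For $D<5/2$, Eq. (2) fails even on a fully bonded network of identical units: the true exponent would require $\sigma=D-3/2<1$.

We write $X\lesssim X'$ for $X\le{\rm const}\times X'$, and $X\asymp X'$ when this holds both ways. Constants do not depend on frequency, sample size or any running length. The letter $M$ denotes a sufficiently large constant, not always the same.

The scattering units are the sites of an infinite connected graph with chemical distance $d_{ij}$. Fix $1<D<3$, $\bar d\le D$ and $0<H<6/(6+D)$, and put $w=2D/\bar d$. Distances on the graph are measured by the metric $s_{ij}=d_{ij}^H$, which will be the typical separation in space. Let $B(a,L)$ be the ball $s_{ia}\le L$, and let $\mathcal E(u)=\sum_{\rm bonds}(u_i-u_j)^2$. We take the graph to be uniformly fractal: for some $\kappa>1$, all sites $a$ and all $L\ge1$,

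$$|B(a,L)|\asymp L^D,\tag{3a}$$
$$\sum_{i\in B(a,L)}(u_i-\bar u)^2\lesssim L^{w}\,\mathcal E_{B(a,\kappa L)}(u),\tag{3b}$$
$$\mathcal E(\psi_{a,L})\lesssim L^{D-w}.\tag{3c}$$

In (3b), $u$ is arbitrary, $\bar u$ is its mean on the ball, and the subscript restricts the bonds. In (3c), $\psi_{a,L}$ is some function with values in $[0,1]$, equal to 1 on $B(a,L)$ and to 0 outside $B(a,\kappa L)$. Such graphs exist whenever $1\le\bar d<6D/(6+D)$ [9]. This includes the percolation values $\bar d\approx1.32$ with $D\approx1.90$ or $2.52$.

A *net* of scale $L$ is a maximal set of sites with mutual distances larger than $L$. The balls of radius $L$ around these sites cover the graph, and by (3a) those of radius $ML$ have bounded overlap. Choose a net for each $L=1,2,4,\dots$, and attach to each of its sites $a$ the tent $\chi_{a,L}(i)=\max\{0,\,1-(s_{ia}/2L)^{1/H}\}$. The equilibrium positions are

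$$\mathbf r_i=\boldsymbol\xi_i+\sum_L L\sum_a\chi_{a,L}(i)\,\boldsymbol\xi_{a,L},\tag{4}$$

where the $\boldsymbol\xi$'s are independent standard Gaussian vectors in three dimensions. Only the differences $\mathbf r_{ij}=\mathbf r_i-\mathbf r_j$ are used, and these converge. Brackets denote the average over the $\boldsymbol\xi$'s.

As in Ref. 6, the masses are unity and the elasticity is scalar. A *network* is a choice of the bonds that carry a unit spring. The bare polarizabilities $\alpha_i$ are arbitrary numbers between two positive constants. Springs and polarizabilities are independent of the $\boldsymbol\xi$'s. We clamp the units outside a large ball containing $N$ units, and let $N\to\infty$ before $\omega\to0$. Let $e_p$ be the normalized modes, and $m(\omega)$ the number with frequency $\omega_p\le\omega$. The network has fracton dimension $\bar d$ if $m(\omega)\asymp N\omega^{\bar d}=N\ell^{-D}$.

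The FDID amplitude of a displacement $u$ is [7]

$$A(u)=\sum_{\{i,j\}}\alpha_i\alpha_j\,g(\mathbf r_{ij})\,(u_i-u_j).\tag{5}$$

For point dipoles $g$ is a third derivative of $1/r$, that is $Y(\mathbf r)/r^7$. Here $Y$ is a harmonic cubic polynomial fixed by the polarizations and the direction of motion. Since units may overlap, we keep this angular form but damp the kernel within a unit diameter:

$$g=\int_1^\infty g_\tau\,\frac{d\tau}{\tau},\qquad g_\tau(\mathbf r)=\tau^{-7}\,Y(\mathbf r)\,e^{-r^2/2\tau^2}.\tag{6}$$

For $r\gg1$ this is the point-dipole kernel, up to normalization and a Gaussian-small error. The ensemble is isotropic and the harmonic cubics form an irreducible representation of the rotations. Hence $\langle A^2\rangle$ depends on $Y$ only through its norm, and we may take $Y$ to be the product of the three Cartesian coordinates. We define $C(\omega)$ as the mean of $\langle A(e_p)^2\rangle$ over the modes with $\omega_p\le\omega$ [10].

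Our results concern the exponent

$$x_0=(\bar d/D)\min(3-D,\;8-3D),\qquad\text{for which}\quad \omega^{x_0}\asymp\ell^{D-3}+\ell^{3D-8}.\tag{7}$$

(i) Every network of fracton dimension $\bar d$ satisfies

$$\omega^{x_0}\lesssim C(\omega)\lesssim\max(1,\omega^{x_0}).\tag{8}$$

(ii) The network with springs on all bonds has fracton dimension $\bar d$, and $C(\omega)\asymp\omega^{x_0}$.

(iii) Let $D<8/3$, and let the graph be a ladder: two copies of any graph obeying (3), with each site joined to its twin by a rung. Let $F(L)$ be any nonincreasing function with $F(1)=1$, $F(\infty)=0$ and $F(2L)\gtrsim F(L)$. By removing an arbitrarily small fraction of the rung springs, one obtains a connected network of fracton dimension $\bar d$ with

$$C(\omega)\asymp\omega^{x_0}+F(\ell).\tag{9}$$

All but a fraction $\lesssim F(\ell)$ of its modes below $\omega$ are exact modes of the uncut ladder.

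At two borderline values the upper bounds carry an extra factor $\ln^2\omega$: in (i) at $D=8/3$, and in the term $\omega^{x_0}$ of (ii) and (iii) at $D=5/2$. This does not affect the exponent $x=\lim\ln C/\ln\omega$.

The choice $F=L^{-xD/\bar d}$ gives any $x$ in $(0,x_0]$, and $F=1/(1+\ln L)$ gives $x=0$. By (i), no other value is possible. If the logarithmic slope of $F$ alternates between two such values over sufficiently long intervals, $x$ does not exist. Throughout this family the positions and polarizabilities are identical, and so are almost all the low-frequency modes. No parameter of the mass distribution or of the typical fracton can therefore determine $x$.

The derivation begins with the statistics of the positions. Each unit lies under a bounded number of tents of each scale, and $|\chi_{a,L}(i)-\chi_{a,L}(j)|\le\min\{1,(s_{ij}/L)^{1/H}\}$. Summing over $L$, the variance $v_{ij}$ of a component of $\mathbf r_{ij}$ is $\lesssim s_{ij}^2$.

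Conversely, let $q$ be the distance from $i$ to the nearest of the units $j,i',j'$. If $q\ge4$, some tent with $q/8<L\le q/4$ is at least $1/2$ at $i$ and vanishes at the other three. If $1\le q<4$, the variable $\boldsymbol\xi_i$ plays the same role. Each component of $\mathbf r_{ij}-\mu\,\mathbf r_{i'j'}$ thus has variance $\gtrsim q^2$ for every real $\mu$ [11]. In particular $v_{ij}\asymp s_{ij}^2$. The mean number of units within a distance $r\geq1$ of $\mathbf r_i$ is then $\asymp\sum_j\min\{1,(r/s_{ij})^3\}\asymp r^D$, so $D$ is the fractal dimension in space.

Let $c$ be the covariance of like components of $\mathbf r_{ij}$ and $\mathbf r_{i'j'}$. The minimum over $\mu$ of the variance above is $v_{ij}-c^2/v_{i'j'}$, whence

$$\Delta\equiv(v_{ij}+\tau^2)(v_{i'j'}+\tau^2)-c^2\gtrsim(\tau+s_{i'j'})^2(\tau+q)^2.\tag{10}$$

The same holds with $i$ and $j$ exchanged. One Gaussian integral per component gives

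$$\big\langle e^{-(r_{ij}^2+r_{i'j'}^2)/2\tau^2}\big\rangle=\frac{\tau^6}{\Delta^{3/2}},\qquad \big\langle g_\tau(\mathbf r_{ij})\,g_\tau(\mathbf r_{i'j'})\big\rangle=\frac{\tau^4c^3}{\Delta^{9/2}}.\tag{11}$$

Next we count the modes of the fully bonded network. Take $L=\ell/M$ and cover the sample by $\lesssim N/L^D$ balls of a net. If $u\neq0$ has zero mean on each ball, (3b) gives $\mathcal E(u)\gtrsim L^{-w}\|u\|^2$, which exceeds $\omega^2\|u\|^2=\ell^{-w}\|u\|^2$. The min-max principle then gives $m\lesssim N\ell^{-D}$. For $L=M\ell$, the sample contains $\gtrsim N/L^D$ functions $\psi_{a,L}$ with disjoint, nonadjacent supports. By (3c) each has $\mathcal E(\psi)\le\omega^2\|\psi\|^2$. Hence $m\asymp N\ell^{-D}$.

To bound $C(\omega)$ from above, split the amplitude as $A=A^<+A^>$, according to whether $\tau<\ell$ or $\tau>\ell$ in Eq. (6). Since $g_\tau$ is odd, its contribution to $A(u)$ is $\sum_iu_if_i^\tau$, with $f_i^\tau=\alpha_i\sum_j\alpha_jg_\tau(\mathbf r_{ij})$. We have $|g_\tau|\lesssim\tau^{-4}e^{-r^2/4\tau^2}$. Apply Eq. (10) and the first of Eqs. (11), with $\sqrt2\,\tau$ for $\tau$, to the pairs $(k,i)$ and $(j,i)$:

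$$\langle(f_i^\tau)^2\rangle\lesssim\tau^{-8}\sum_{j,k}\Big(\frac{\tau}{\tau+s_{ij}}\Big)^3\Big(\frac{\tau}{\tau+\min(s_{ik},s_{jk})}\Big)^3\lesssim\tau^{2D-8}.$$

This estimate also shows that all our sums converge absolutely in mean square. Integrating over $\tau>\ell$ by the triangle inequality, and using the orthonormality of the modes, we get for any network

$$\sum_p\langle A^>(e_p)^2\rangle\lesssim N\ell^{2D-8}.\tag{12}$$

Thus $A^>$ contributes $\lesssim\ell^{3D-8}$ to $C(\omega)$.

For $A^<$ the cancellations between pairs are essential. Fix $\tau$ and sort the pairs into classes $\lambda=\tau,2\tau,4\tau,\dots$. The first class has $s_{ij}\le\tau$, and the others have $\lambda/2<s_{ij}\le\lambda$. Within a class, $v_{ij}+\tau^2\asymp\lambda^2$. We claim that for each pair $\{i,j\}$, summing over its own class,

$$\sum_{\{i',j'\}}\tau^4|c|^3\Delta^{-9/2}\lesssim\tau^{2D-5}\lambda^{-3}.\tag{13}$$

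Consider first the pairs within a distance $M\lambda$ of $\{i,j\}$. For these, $|c|\lesssim\lambda^2$. Let $q'$ be the larger of the distances from $i$ and from $j$ to the set $\{i',j'\}$. Since $q'\lesssim\lambda\lesssim\tau+s_{ij}$, Eq. (10) gives $\Delta\gtrsim\lambda^2(\tau+q')^2$.

For $Q\ge\tau$, the number of these pairs with $q'\le Q$ is $\lesssim Q^{2D}$. Indeed, if $Q<s_{ij}/2$, one member must lie within $Q$ of $i$ and the other within $Q$ of $j$. Otherwise $Q\ge\lambda/4$, and there are only $\lesssim\lambda^{2D}$ pairs in all. Summing over $Q=\tau,2\tau,\dots$, the near pairs contribute

$$\lesssim\tau^4\lambda^{-3}\sum_QQ^{2D-9}\lesssim\tau^{2D-5}\lambda^{-3}.$$

A pair at a distance $R>M\lambda$ shares with $\{i,j\}$ only tents of scale $L\gtrsim R$. Therefore

$$|c|\lesssim\sum_{L\gtrsim R}L^2(\lambda/L)^{2/H}\lesssim\lambda^2(\lambda/R)^{2/H-2},$$

and $\Delta\asymp\lambda^4$. There are $\lesssim R^D\lambda^D$ pairs at distances between $R$ and $2R$. The far pairs thus contribute

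$$\lesssim\tau^4\lambda^{2D-12}\sum_{R\ \rm dyadic}(R/\lambda)^{D-6(1/H-1)}.$$

The series converges because $H<6/(6+D)$, and $\tau^4\lambda^{2D-12}\le\tau^{2D-5}\lambda^{-3}$. This proves Eq. (13).

The norm of a symmetric matrix is at most its largest absolute row sum. Put $S_\lambda(u)=\sum_{s_{ij}\le\lambda}(u_i-u_j)^2$. Then Eqs. (11) and (13), and the triangle inequality in $\tau$ and $\lambda$, give

$$\langle A^<(u)^2\rangle^{1/2}\lesssim\int_1^\ell\frac{d\tau}{\tau}\,\tau^{D-5/2}\sum_{\lambda=\tau,2\tau,\dots}\lambda^{-3/2}S_\lambda(u)^{1/2}.\tag{14}$$

Every normalized $u$ has $S_\lambda\lesssim\lambda^D$, so

$$\langle A^<(u)^2\rangle\lesssim\Big(\int_1^\ell\tau^{(3D-8)/2}\,\frac{d\tau}{\tau}\Big)^2.\tag{15}$$

With Eq. (12), this is the upper bound in (i).

Suppose in addition that $\mathcal E(u)\le\omega^2$. Applying (3b) to the balls of radius $2\lambda$ around a net of scale $\lambda$ gives $S_\lambda\lesssim\lambda^D\min\{1,(\lambda/\ell)^w\}$. Since $w\geq2>3-D$, the sum over $\lambda$ in Eq. (14) is dominated by $\lambda\asymp\ell$, and

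$$\langle A^<(u)^2\rangle\lesssim\ell^{D-3}\Big(\int_1^\ell\tau^{D-5/2}\,\frac{d\tau}{\tau}\Big)^2.\tag{16}$$

The right side is $\lesssim\ell^{D-3}+\ell^{3D-8}$, with a factor $\ln^2\ell$ at $D=5/2$. With Eq. (12), this is the upper bound in (ii).

The two terms of the lower bound are obtained separately, each by projecting $A$ on a family of orthogonal random variables. The first comes from contacts. Put

$$\tilde g_{ij}=(1-E_i)(1-E_j)\,g(\mathbf r_{ij}),$$

where $E_i$ averages over $\boldsymbol\xi_i$ alone [12]. These variables are mutually orthogonal, and $\tilde g_{ij}$ is orthogonal to every term of Eq. (5) except its own.

Write $\mathbf r_{ij}=\mathbf y+\boldsymbol\xi_i-\boldsymbol\xi_j$. At fixed $\mathbf y$, the mean square of $\tilde g_{ij}$ is a continuous function of $\mathbf y$. It is strictly positive, because it could vanish only if $g$ were affine. The probability that $|\mathbf y|\le1$ is $\gtrsim s_{ij}^{-3}$. Bessel's inequality therefore yields

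$$\langle A(u)^2\rangle\gtrsim\sum_{\{i,j\}}s_{ij}^{-3}\,(u_i-u_j)^2.\tag{17}$$

Now assign each unit to its nearest site in a net of scale $L$. The resulting cells have diameter at most $2L$ and contain $\gtrsim L^D$ units each. Let $\Pi$ project on the functions that are constant on each cell meeting the sample and zero elsewhere. Its rank is $\lesssim N/L^D$. Keeping only the pairs inside a cell in Eq. (17) gives $\langle A(e_p)^2\rangle\gtrsim L^{D-3}(1-\|\Pi e_p\|^2)$. For $L=M\ell$ we have $\sum_p\|\Pi e_p\|^2\le{\rm rank}\,\Pi\le m/2$. Hence $C(\omega)\gtrsim\ell^{D-3}$.

The second term comes from distant units. Take a dyadic $L\asymp M\ell$. For each net site $a$ well inside the sample, choose another net site $b$ with $s_{ab}>5L$ and $s_{ab}\asymp L$. The tents of $a$ and $b$ have disjoint supports. The products of Cartesian components

$$\zeta_a=\xi^{(1)}_{a,L}\,\xi^{(2)}_{b,L}\,\xi^{(3)}_{b,L}$$

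are orthonormal, and there are $\gtrsim N/L^D$ of them.

For centered, jointly Gaussian $X$ and $\xi$, with $\langle X^2\rangle=v$, one has $\langle\xi Xe^{-X^2/2\tau^2}\rangle=\langle\xi X\rangle\,\tau^3(v+\tau^2)^{-3/2}$. Using this for each component and integrating over $\tau$,

$$\langle\zeta_aA(u)\rangle=\frac{L^3}{7}\sum_{i,j}\alpha_i\alpha_j\,\frac{\chi_{a,L}(i)\,\chi_{b,L}(j)^2}{(v_{ij}+1)^{7/2}}\,(u_i-u_j)\equiv(\Phi_a,u).\tag{18}$$

All contributing pairs have $v_{ij}\asymp L^2$. The vector $\Phi_a$ therefore has norm $\lesssim L^{3D/2-4}$, and its components are $\gtrsim L^{D-4}$ on $B(a,L)$. Thus $\psi=\psi_{a,L/\kappa}$ satisfies $(\Phi_a,\psi)\gtrsim L^{2D-4}$ and $\|\psi\|\lesssim L^{D/2}$.

Let $P$ project on the modes with $\omega_p\le\omega$. Removing springs can only lower the energy, so for any network (3c) gives

$$\|\psi-P\psi\|^2\le\mathcal E(\psi)/\omega^2\lesssim L^D(\ell/L)^w.$$

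For large $M$ it follows that $(P\Phi_a,\psi)=(\Phi_a,\psi)-(\Phi_a,\psi-P\psi)\gtrsim L^{2D-4}$, and so $\|P\Phi_a\|^2\gtrsim L^{3D-8}$. By Bessel's inequality,

$$m\,C(\omega)\ge\sum_a\|P\Phi_a\|^2\gtrsim NL^{2D-8}.$$

Hence $C(\omega)\gtrsim\ell^{3D-8}$. This completes the proof of (i) and (ii).

It remains to construct the networks of (iii). The ladder itself obeys (3) [13], and balls now refer to a single strand. Fix $K$ such that $|B(a,KL)|\ge2|B(a,L)|$ for all $a$ and $L\geq 1$. For each dyadic $L$ we remove the rung springs in

$$\nu_L=\big\lfloor\epsilon N\,[F(L)-F(2L)]\,L^{-D}\big\rfloor\tag{19}$$

balls of radius $L$, which we call bubbles. We require the concentric balls of radius $KL$ to be disjoint and inside the sample. This can be arranged for small $\epsilon$ by placing the bubbles in decreasing order of size, since at each step the earlier ones forbid only $\lesssim\epsilon N$ centers. The fraction of springs removed is $\lesssim\epsilon$. From here on, constants may depend on $\epsilon$ and $F$.

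The modes are even or odd under exchange of the strands. The even modes do not stretch the rungs, so they are modes of the uncut ladder. They number $\asymp N\ell^{-D}$ below $\omega$ and obey Eq. (16). An odd mode $(\varphi,-\varphi)/\sqrt2$ has energy $\mathcal E(\varphi)+2\sum_{i\in Z}\varphi_i^2$, where $Z$ is the set of sites that keep their rung spring. Its coupling is $\gtrsim1$, by the twin pairs in Eq. (17). Its short-range part is $\lesssim1$, by Eq. (15) with $D<8/3$. In view of Eq. (12) and of (i), statement (iii) follows once we show that the number of odd modes below $\omega$ is

$$m_-\asymp N\ell^{-D}F(\ell).\tag{20}$$

For the lower bound take $L=M\ell$. A bubble of radius $L'\ge ML$ holds $\gtrsim(L'/L)^D$ functions $\psi_{a,L}$ with nonadjacent supports, and none of them touches $Z$. As $N\to\infty$ the sum of $\nu_{L'}L'^D/N$ over these radii telescopes, and is $\gtrsim F(\ell)$. This gives $m_-\gtrsim N\ell^{-D}F(\ell)$.

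For the upper bound, cover the sample by the balls of a net of scale $L=\ell/M$. Call a ball bad if it meets a bubble of radius at least $L$. The number of bad balls is

$$\lesssim\sum_{L'\ge L}\nu_{L'}(L'/L)^D\lesssim N\ell^{-D}F(\ell).$$

A good ball $B(a,L)$ meets only smaller bubbles. Each of these is surrounded by its own collar of sites of $Z$, at least as large as the bubble and contained in $B^*=B(a,(K+2)L)$. Hence $Z$ fills a fixed fraction of $B^*$. The mean of $\varphi$ on $B^*$ is then controlled by its values on $Z$ and by its variance, so (3b) gives

$$\sum_{i\in B^*}\varphi_i^2\lesssim L^w\,\mathcal E_{B(a,\kappa(K+2)L)}(\varphi)+\sum_{i\in Z\cap B^*}\varphi_i^2 .$$

On the bad balls we require $\varphi$ to have zero mean and use (3b) directly. Summing over all balls, any such $\varphi\neq0$ has energy $\gtrsim L^{-w}\|\varphi\|^2$, which exceeds $\omega^2\|\varphi\|^2$. So $m_-$ is at most the number of bad balls. This proves Eq. (20), and with it (iii).

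The two thresholds have a simple interpretation. A fracton moves regions of size $\ell$ against each other with amplitude $\ell^{-D/2}$. Two such regions have a smooth dipolar coupling of order $\ell^{2D-4}$, which gives Eq. (2) with $\sigma=1$. They also have on average $\ell^{2D-3}$ contacts, which add with random signs and dominate for $D<5/2$. These are the spatially near but mechanically distant pairs of Ref. 6. Cutting springs can raise the number of such contacts up to $\ell^D$, one per unit. Only for $D\ge8/3$ is even this number too small to change the exponent.

By contrast, polarization and bounded electrical disorder never change the exponents in (ii) and (iii). This agrees with Ref. 7, where simulated FDID spectra with different electrical disorder merge at low frequency.

The consequence for experiment can be stated exactly. Suppose that $D$ is known from static scattering and that the Raman spectrum gives $\rho C\propto\omega^{y-1}$, so that $y=\bar d+x$. If $D\ge8/3$, then $\bar d=yD/(8-2D)$. If $D<8/3$,

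$$\frac{yD}{\min(3,\;8-2D)}\le\bar d\le y,\tag{21}$$

and by (iii) neither limit can be improved in general. For $D=2.52$ this leaves an uncertainty of about 15%, and for $D=2$ of one third.

Whether lattice percolation clusters obey similar bounds remains open. They are not uniformly fractal, their units cannot overlap, and their bonds are correlated with their positions, so the probability of a contact need not be $s_{ij}^{-3}$. Our results suggest that this probability is the quantity to determine, since it controls the part of the scattering that Eq. (2) omits.

---

[1] S. Alexander and R. Orbach, J. Phys. (Paris) Lett. **43**, L625 (1982).

[2] A. Boukenter *et al.*, Phys. Rev. Lett. **57**, 2391 (1986).

[3] S. Alexander, E. Courtens and R. Vacher, Physica A **195**, 286 (1993).

[4] E. Stoll, M. Kolb and E. Courtens, Phys. Rev. Lett. **68**, 2472 (1992).

[5] T. Terao and T. Nakayama, Phys. Rev. B **53**, R2918 (1996).

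[6] P. Benassi, O. Pilla, G. Viliani, G. Ruocco, G. Signorelli, V. Mazzacurati and M. Montagna, *Absence of Definite Scaling Laws in Raman Scattering from Fractals*, arXiv:cond-mat/9210027 (1992). See also M. Montagna *et al.*, Phys. Rev. Lett. **65**, 1136 (1990).

[7] G. Viliani *et al.*, Phys. Rev. B **52**, 3346 (1995); arXiv:cond-mat/9504039.

[8] M. E. Cates, Phys. Rev. Lett. **53**, 926 (1984). Equation (4) is a Gaussian version of the embedding by tents of P. Assouad, Bull. Soc. Math. France **111**, 429 (1983). On a chain it is a dyadic analogue of fractional Brownian motion.

[9] For any $d_f\ge1$ and $2\le d_w\le d_f+1$ there is a graph of bounded degree with volume exponent $d_f$ whose random walk obeys two-sided sub-Gaussian bounds with walk dimension $d_w$, both in the chemical metric. See M. T. Barlow, Rev. Mat. Iberoamericana **20**, 1 (2004), Theorem 2, with A. Grigor'yan and A. Telcs, Math. Ann. **324**, 521 (2002), Theorem 3.1. These bounds imply the Poincaré and capacity inequalities with exponent $d_w$; see M. T. Barlow and R. F. Bass, Trans. Amer. Math. Soc. **356**, 1501 (2004). This is (3) with $D=d_f/H$ and $\bar d=2d_f/d_w$. The choice $d_f=\bar d$, $d_w=2$, $H=\bar d/D$ gives the stated range. The chain, the Vicsek trees and the Sierpinski gasket are other examples of such graphs.

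[10] Where our upper and lower bounds match, subtracting the sums up to $\omega$ and up to $\omega/M$ shows that the mean over the window $\omega/M<\omega_p\le\omega$ has the same order.

[11] This is the local nondeterminism of S. M. Berman, Indiana Univ. Math. J. **23**, 69 (1973). Its use to bound determinants such as (10) follows the theory of self-intersections of fractional Brownian motion: Y. Hu and D. Nualart, Ann. Probab. **33**, 948 (2005); A. Jaramillo and D. Nualart, arXiv:1512.07219.

[12] This is the decomposition of W. Hoeffding, Ann. Math. Statist. **19**, 293 (1948). The rank argument after Eq. (17) is a form of the principle of K. Fan, Proc. Natl. Acad. Sci. USA **35**, 652 (1949).

[13] Property (3a) is clear. For (3c), use the same $\psi$ on both strands. For (3b), apply it to one strand and compare each site of the other with its twin through the rung. As sample we take two copies of a ball. This set lies between two balls of the ladder whose radii differ by one, which changes none of the estimates.
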